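\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\var{\operatorname{var}}
\newcommand\id{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Many embedded topological types with one Lipschitz geometry]
{Many embedded topological types with one Lipschitz geometry, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Pichon found two surface singularities of multiplicity $6$ in $\C^3$ that are outer bilipschitz equivalent but not ambiently homeomorphic. For every $n\ge3$ and every $k$ we construct $k$ isolated hypersurface singularities in $\C^n$ that share one outer Lipschitz geometry and have pairwise distinct embedded topological types. Their multiplicity can be any $m\ge3$ if $n\ne4$, and any $m\ge6$ if $n=4$. In $\C^3$ this range is optimal.
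\end{abstract}

\maketitle

\section{Introduction}

The Euclidean distance restricts to a metric on any analytic germ $(X,0)\subset(\C^n,0)$. Its bilipschitz class is the \emph{outer Lipschitz geometry} of the germ. We ask in which dimensions and multiplicities this geometry remembers the \emph{embedded topological type} of a hypersurface, that is, the homeomorphism type of $(\C^n,X,0)$.

For plane curves the two classifications agree \cite{PT,Fe,NP1}. They also agree among Brieskorn--Pham hypersurfaces of any dimension \cite{FMS}. Neumann and Pichon \cite{NP3} showed that they differ in $\C^3$. They used the two superisolated singularities over Zariski's six-cuspidal sextics, whose monodromies had been distinguished by Artal \cite{Ar}. Products with $\C^{n-3}$ give examples in higher dimensions, but with non-isolated singularities, and we know of no earlier isolated example with $n\ge4$.

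\begin{theorem}\label{main}
Let $n\ge3$, $m\ge3$ and $k\ge2$, and assume $m\ge6$ if $n=4$. There are $k$ hypersurface germs in $(\C^n,0)$, each with an isolated singularity of multiplicity $m$, which have the same outer Lipschitz geometry and pairwise distinct embedded topological types.
\end{theorem}

For $n=3$ the bound $m\ge3$ is optimal. Indeed, by \cite[Theorem 1.2 (5)]{NP2} the outer geometry of a normal double point $z^2=f(x,y)$ determines the topology of its discriminant curve $f=0$, and hence its own embedded topology. We do not consider double points further.

We have not been able to decide the cases $m=3,4,5$ for isolated singularities in $\C^4$. The exception disappears if a singular line is allowed.

\begin{corollary}\label{cor}
For all $n\ge3$, $m\ge3$ and $k\ge2$ there are $k$ normal hypersurface germs of multiplicity $m$ in $(\C^n,0)$ with the same outer Lipschitz geometry and pairwise distinct embedded topological types.
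\end{corollary}

As in \cite{NP3}, we start from two plane curves with the same singularities and different complements. We add cubes of new variables to their equations to obtain two affine hypersurfaces, the \emph{blocks}. The blocks are not used as tangent cones. They are inserted at a very small scale along thin horns, so that a germ of fixed multiplicity can contain any number of them. The mod $5$ homology of a cyclic branched cover counts the blocks of each kind.

The main point is to make the two blocks metrically indistinguishable. For $n\ne4$ we use a loop of cubic hypersurfaces whose smooth monodromy is trivial, but which acts nontrivially on the homology of a cyclic cover. The use of cyclic covers to detect the kernel of a monodromy representation comes from Carlson and Toledo \cite{CT}. For $n=4$ we combine Boyer's extension of Freedman's classification with Sullivan's Lipschitz approximation theorem in dimension five. The flexibility of $5$-manifolds was used in a different way in \cite{BFSV}, to show that multiplicity is not a bilipschitz invariant.

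\section{Proof of Theorem \ref{main}}

We define the germs and state three propositions, which are proved in the later sections.

Put $N=n-2$ and use coordinates $(Y,Z)\in\C\times\C^N$. Let $P_0=Y^d+p(Z)$, where $p$ is a form of degree $c$ chosen as follows:
\begin{itemize}
\item if $n\ne4$, then $(c,d)=(3,12)$ and $p=Z_1^3+\dots+Z_N^3$;
\item if $n=4$, then $(c,d)=(6,3)$ and $p$ is a binary sextic without repeated factor.
\end{itemize}
Give $Y$ the weight $c$ and each $Z_j$ the weight $d$.

\begin{definition}
A \emph{block} is a polynomial $P=P_0+(\text{terms of weight}<cd)$ of the form
\[
Q(Y,Z_1)+Z_2^3+\dots+Z_N^3\quad(n\ne4),\qquad Q(Z_1,Z_2)+Y^3\quad(n=4),
\]
where the curve $Q=0$ has exactly four singular points, all of type $A_4$. The \emph{special points} of $P$ are the solutions of $P=d_ZP=0$ if $n\ne4$, and the singular points of $P=0$ if $n=4$.
\end{definition}

Let $\Bbbk$ be an algebraic closure of $\F_5$. Let $\Bbbk_-$ be the rank one local system with monodromy $-1$ around $Q=0$, and put
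\[
\mathcal A(P)=H^1(\C^2\smallsetminus\{Q=0\};\Bbbk_-).
\]

Set $\varrho=|Y|^{d/c}+|Z|$. A smooth function $T$ is \emph{close to $P_0$} at a point if, at this point,
\[
\varrho\ge1,\qquad |T-P_0|\le\epsilon\varrho^c,\qquad \|d_Z(T-P_0)\|\le\epsilon\varrho^{c-1}.
\]
Since $d_ZP_0\ne0$ on $\{P_0=0\}\smallsetminus0$, we can fix $\epsilon>0$ so that the real linear map $d_ZT\colon\C^N\to\C$ is onto at every zero of $T$ where $T$ is close to $P_0$.

For a compactly supported diffeomorphism $\phi$ of $\C$, write $P_\phi(Y,Z)=P(\phi(Y),Z)$. This function is close to $P_0$ outside a compact set. A \emph{truncation} of $P_\phi$ is a smooth function $T$ which differs from $P_\phi$ only at points where both are close to $P_0$. Truncations form a convex set, and they all equal $P_\phi$ near the compact set $\{P_\phi=d_ZP_\phi=0\}$.

\begin{definition}\label{inter}
Two blocks $P,P'$ are \emph{interchangeable} if there are a diffeomorphism $\phi$ as above, with $\phi=\id$ if $n=4$, truncations $T$ of $P$ and $T'$ of $P'_\phi$ which agree outside a compact set, and a homeomorphism $\Theta\colon\{T=0\}\to\{T'=0\}$ such that:
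\begin{enumerate}
\item $\Theta$ is the identity outside a compact set;
\item $\Theta$ matches the special points, and near each of them it is the restriction of a local diffeomorphism $\psi$ of $\C^{N+1}$ with $T'\circ\psi=T$;
\item if $n\ne4$, then $\Theta$ and the maps $\psi$ preserve $Y$, and $\Theta$ is a diffeomorphism away from the special points.
\end{enumerate}
\end{definition}

\subsection*{The germs}
Fix $m\ge c$ and $K\ge1$. We first construct a polynomial $g$ in $(\eta,\zeta)\in\C\times\C^N$ with $K$ singular points of leading form $P_0$.

If $m=c$, put $q=q_m=p$. Otherwise put $q=p+q_m$ with $q_m$ a generic form of degree $m$. In both cases $q=0$ and $q_m=0$ are singular only at the origin. Let $\Pi(\eta)=\prod_{i=1}^K(\eta-i)^{2d}$, and let $\chi_i(\eta)$ be the polynomial of degree $<2dK$ congruent to $\delta_{ij}$ modulo $(\eta-j)^{2d}$ for all $j$. Choose a prime $D>m(2dK+d)$ with $D\not\equiv m\pmod5$, and put
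\[
g=q(\zeta)+\sum_{i=1}^K\chi_i(\eta)(\eta-i)^d+\Pi(\eta)\bigl(\eta^{D-2dK}+r(\zeta)\bigr),
\]
where $r$ is a generic affine function.

The solutions of $g=d_\zeta g=0$ other than the points $(i,0)$ are called \emph{folds}. They lie over pairwise distinct values $\eta\notin\{1,\dots,K\}$, and at each of them $\partial_\eta g\ne0$ and the Hessian in $\zeta$ is nondegenerate. Indeed, $g(i,\cdot)=q$, while for any other $\eta$ the function $g(\eta,\cdot)$ runs through all $q+l$, with $l$ affine, as $r$ varies. The $l$ for which $q+l=0$ has two singular points, or a degenerate one, form a set of codimension at least $2$. Finally, $g=0$ is smooth at the folds by Bertini's theorem.

Put $\kappa=1$ if $n\ne4$ and $\kappa=3$ if $n=4$, and set
\[
\ell=6(D-m),\qquad a=6\kappa m,\qquad b=6\kappa D.
\]
On $\C^n=\C_x\times\C_y\times\C_z^N$ we use the substitutions
\[
s=x^\ell,\qquad y=x^a\eta,\quad z=x^b\zeta,\qquad \eta=i+s^cY_i,\quad\zeta=s^dZ.
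\]
Given blocks $P_1,\dots,P_K$, define
\[
G=g+s^{cd}x+\sum_{i=1}^K\chi_i(\eta)\,s^{cd}\,(P_i-P_0)(Y_i,Z),\qquad F=x^{bm}G.
\]
Then $G$ is a polynomial in $(x,s,\eta,\zeta)$ which equals $g$ at $s=0$. For the weights $1/D$ and $1/m$ on $\eta$ and $\zeta$, all terms of $G-\eta^D-q_m(\zeta)$ have weight $<1$. Hence $F$ is a polynomial in $(x,y,z)$, with $F(0,y,z)=y^D+q_m(z)$. Its monomials have weight at least $bm$ for the weights $1<a<b$ on $x,y,z$, so $F$ has order $m$. We put
\[
X(P_1,\dots,P_K)=(\{F=0\},0).
\]
The definitions give, for each $i$,
\begin{equation}\label{core}
s^{-cd}G=P_i(Y_i,Z)+x+e_i,\qquad e_i\in s^d\,\C[s,Y_i,Z].
\end{equation}

\begin{proposition}\label{outer}
Let $P,P'$ be interchangeable blocks. The germs $X(P_1,\dots,P_K)$ with $P_i\in\{P,P'\}$ have isolated singularities, and they all have the same outer Lipschitz geometry.
\end{proposition}

\begin{proposition}\label{top}
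If moreover $\mathcal A(P)\ne0$ and $\mathcal A(P')=0$, then two of these germs with the same embedded topological type contain the same number of blocks $P$.
\end{proposition}

\begin{proposition}\label{exist}
For every $n\ge3$, and a suitable $p$ if $n=4$, there are interchangeable blocks $P,P'$ with $\mathcal A(P)\ne0$ and $\mathcal A(P')=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Take $K=k-1$ and the blocks of Proposition \ref{exist}. For $0\le j\le K$, let $X_j$ be built from $j$ copies of $P$ and $K-j$ copies of $P'$. Propositions \ref{outer} and \ref{top} give the theorem.

For the corollary, multiply the examples in $\C^3$ by $\C^{n-3}$. In Section \ref{sec:top} the $X_j$ are distinguished by the local homology of their $6$-fold cyclic branched covers, and taking the product only shifts this homology in degree.
\end{proof}

\section{The outer geometry of the germs}\label{sec:outer}

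We write $L^+$ for the right inverse of minimal norm of a surjective real linear map $L$.

\begin{lemma}\label{cut}
The zero sets of any two truncations of $P_\phi$ are related by a $Y$-preserving homeomorphism, which is the identity near $\{P_\phi=d_ZP_\phi=0\}$ and a diffeomorphism elsewhere. In Definition \ref{inter} one may assume that $T=T'=P_0$ outside a compact set.
\end{lemma}

\begin{proof}
Join the two truncations by a segment $T_\tau$. On $\{T_\tau=0\}$ integrate the vector field $-(d_ZT_\tau)^+\partial_\tau T_\tau$, extended by zero. It is smooth and of size $O(\varrho)$, hence complete.

The function $P_0+\omega\,(P_\phi-P_0)$ is a truncation when $\omega$ is a bump function dilated, with the weights $(c,d)$, by a large factor. Join $T$ and $T'$ to truncations of this form. The two vector fields agree outside a compact set, hence so do their flows, and we transport $\Theta$ by these flows.
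\end{proof}

Fix such $\phi,T,T',\Theta$. Put $(\phi_i,T_i)=(\id,T)$ if $P_i=P$, and $(\phi_i,T_i)=(\phi,T')$ if $P_i=P'$. Let $\Omega$ be a large ball in $\C^{N+1}$ such that, outside a compact subset of its interior, $T=T'=P_0$, $\Theta=\id$, and $P,P'_\phi$ are close to $P_0$. Let $\omega$ be a bump function equal to $1$ near $\Omega$, and set
\[
\tilde G=g+s^{cd}x+\sum_i\omega(Y_i,Z)\bigl(s^{cd}T_i(Y_i,Z)-g\bigr),\qquad \tilde F=x^{bm}\tilde G.
\]
In the horn $\{(Y_i,Z)\in\Omega\}$, the germ $\tilde X=\{\tilde F=0\}$ has the equation $T_i+x=0$. Outside these horns it does not depend on the blocks.

Put $a'=a+c\ell$, $b'=b+d\ell$ and $\nu=b'-a'$. Then $Y_i=(y-ix^a)/x^{a'}$ and $Z=z/x^{b'}$, and
\begin{equation}\label{nu}
\nu=10\ell<d\ell\quad(n\ne4),\qquad \nu=0\quad(n=4).
\end{equation}
Where $(Y_i,Z)$ is bounded, the derivatives of $Y_i$ and $Z$ in $(x,y,z)$ are $O(|x|^{-a'})$ and $O(|x|^{-b'})$ respectively. We will use the following criterion.

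\smallskip\noindent
(L) \emph{Let $u$ be a vector valued function on a subset of $\C^n$. Suppose that for each $w$ with $u(w)\ne0$ there is $\delta>0$ such that $|u(w)|\le C\delta$ and $u$ is $C$-Lipschitz on the ball of radius $\delta/C$ about $w$. Then $u$ is Lipschitz.}

\smallskip\noindent
Indeed, if $|u(w')|\le|u(w)|$ and $w'$ is outside that ball, then $|u(w)-u(w')|\le2C^2|w-w'|$.

\begin{lemma}\label{straight}
The germ $X=X(P_1,\dots,P_K)$ has an isolated singularity and is outer bilipschitz equivalent to $\tilde X$.
\end{lemma}

\begin{proof}
If $n=4$, let $\Phi=\id$. Otherwise choose compactly supported isotopies $\phi_{i,t}$ from $\id$ to $\phi_i$, and a cutoff $\alpha$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\Phi$ fix $x$ and $z$, and replace $Y_i$ by $\phi_{i,t}(Y_i)$ with $t=\alpha(|z/x^{a'}|)$. The displacement of $\Phi^{\pm1}$ near the $i$-th horn is $x^{a'}$ times a compactly supported smooth function of $(Y_i,z/x^{a'})$. So $\Phi$ is a bilipschitz homeomorphism of $(\C^n,0)$.

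Put $F_\tau=(1-\tau)F\circ\Phi+\tau\tilde F=x^{bm}G_\tau$ and $X_\tau=\{F_\tau=0\}$. We construct vector fields $\xi$ along $X_\tau$, without $x$-component, Lipschitz uniformly in $\tau$, and such that
\begin{equation}\label{hom}
\partial_\tau F_\tau+\xi F_\tau=0\quad\text{on }X_\tau.
\end{equation}
By Gronwall's inequality, their flow is a bilipschitz map $X_0\to X_1$. The construction also shows that the slices $x=\text{const}$ of $X_\tau\smallsetminus0$ are regular level sets. For $\tau=0$ this proves that the singularity is isolated.

\emph{Step 1: critical points in the horns.} Use $(\phi_i(Y_i),Z)$ as coordinates, and let $\mathcal C_i=\{P_i=d_ZP_i=0\}$. Near $\mathcal C_i$, formula \eqref{core} gives $s^{-cd}G_\tau=P_i+x+(1-\tau)e_i$. The singular points of $P_i=0$ are weighted homogeneous in suitable local coordinates. So a partition of unity gives a smooth field $E$ of type $(1,0)$ near $\mathcal C_i$ with $EP_i=P_i$. On $X_\tau$ we have
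\[
E(s^{-cd}G_\tau)=-x+(1-\tau)(Ee_i-e_i).
\]
Thus \eqref{hom} is solved near $\mathcal C_i$ by
\[
\frac{e_i}{-x+(1-\tau)(Ee_i-e_i)}\,E,
\]
which is $x^{d\ell-1}$ times a field smooth in $(\tau,x,Y_i,Z)$. Multiply it by a bump function of $(Y_i,Z)$ equal to $1$ near $\mathcal C_i$. In the coordinates $(x,y,z)$ the result has derivatives $O(|x|^{d\ell-1-\nu})$, so it is Lipschitz by \eqref{nu}.

\emph{Step 2: folds.} Near a fold, $G_\tau$ is a polynomial in $(\tau,x,\eta,\zeta)$ equal to $g$ at $x=0$. The Morse lemma with parameters writes it as $v(\tau,x,\eta)+\sum\hat\zeta_j^2$ with $\partial_\eta v\ne0$. So \eqref{hom} has a smooth local solution whose $\eta$-component does not depend on $\zeta$. Cut off this component by a bump function of $\eta$ alone, and the other components by a bump function of $(\eta,\zeta)$. We obtain a field
\[
x^a\theta_1(\tau,x,\eta)\,\partial_y+x^b\theta_2(\tau,x,\eta,\zeta)\,\partial_z,
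\]
which is Lipschitz because $b>a$.

The folds lie over distinct values of $\eta$, different from $1,\dots,K$. So the fields of Steps 1 and 2 can be given disjoint supports. Let $\xi_0$ be their sum.

\emph{Step 3: the remaining points.} On $X_\tau$ put $\xi=\xi_0+\xi_1$, where
\[
\xi_1=-(d_zF_\tau)^+(\partial_\tau F_\tau+\xi_0F_\tau),
\]
and $\xi_1=0$ near the sets $\mathcal C_i$ and the folds. This formula does not change when $F_\tau$ is multiplied by a nonvanishing function of $x$.

Let $w\in X_\tau$ with $\xi_1(w)\ne0$. We will give a scale $\delta=O(|w|)$ and such a multiple $\hat F$ of $F_\tau$, with the following uniform bounds on a ball of radius $\delta/C$ about $w$, after dilation by $1/\delta$:
\begin{itemize}
\item $\hat F$ and $\partial_\tau\hat F$ are bounded in $C^2$;
\item $(d_z\hat F)^+$ exists and is bounded;
\item $\xi_0\hat F$ is bounded and Lipschitz.
\end{itemize}
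Then (L) applies to $\xi_1$, and the lemma follows. Fix a large $R$, and then a small neighbourhood of $0$. Write $\varrho_0$ for the value of $\varrho(Y_i,Z)$ at $w$. There are four cases.

(a) \emph{$\varrho_0\le R$ for some $i$.} Take $\delta=|x|^{b'}$ and $\hat F=s^{-cd}G_\tau$. This is a smooth function of $(\tau,x,Y_i,Z)$. At $x=0$ it is a truncation of $(P_i)_{\phi_i}$, whose $Z$-derivative is onto at its zeros outside $\mathcal C_i$. Compactness gives the bounds.

(b) \emph{$R\le\varrho_0\le|s|^{-d}/R$ for some $i$.} Take $\delta=|x|^{b'}\varrho_0$ and $\hat F=\varrho_0^{-c}s^{-cd}G_\tau$. Put $\hat Y=Y_i/\varrho_0^{c/d}$ and $\hat Z=Z/\varrho_0$. Apart from the effect of $\Phi$, the function $\hat F$ is a polynomial in $(\hat Y,\hat Z)$. Its coefficients differ from those of $P_0$ by terms bounded by positive powers of $1/\varrho_0$ or of $|s|^d\varrho_0$, which are small. The dilated derivatives of $\hat Z$ are bounded. So are those of $\hat Y$, because $|x|^\nu\varrho_0^{1-c/d}\le1$. For $n=4$ this inequality holds since $c>d$, and for $n\ne4$ the left side is at most $|s|^{10}|s|^{-9}$.

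On the support of $\Phi$ we have $\delta=O(|x|^{a'})$. So $\Phi$ changes $\hat Y$ by $O(\varrho_0^{-c/d})$ in the dilated $C^2$ norm. Here $\xi_0=0$, and the bounds follow from $d_ZP_0\ne0$ on $\{P_0=0\}\smallsetminus0$. By \eqref{nu}, cases (a) and (b) cover the support of $\Phi$.

(c) \emph{The other points with $|\zeta|+|\eta|^{D/m}\le R$.} Take $\delta=|x|^b$ and $\hat F=G_\tau$. At $x=0$ this equals $g$, and $d_\zeta g\ne0$ on $g=0$ away from the folds and the points $(i,0)$. Compactness gives the bounds.

(d) \emph{$|z|+|y|^{D/m}\ge R|x|^b$.} Take $\delta=|z|+|y|^{D/m}$, evaluated at $w$, and $\hat F=\delta^{-m}F_\tau$. This is a polynomial with bounded coefficients in $\hat x=x/\delta^{1/b}$, $\hat y=y/\delta^{a/b}$ and $\hat z=z/\delta$. Since $\hat x$ is small, it is near $\hat y^D+q_m(\hat z)$, whose $\hat z$-derivative does not vanish at its zeros other than the origin. The field $\xi_0$ is Lipschitz and has only a $y$-component, of size $O(|x|^a)=O(\delta^{a/b})$. The bounds follow.
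\end{proof}

\begin{proof}[Proof of Proposition \ref{outer}]
By Lemma \ref{straight} it suffices to change $T$ into $T'$ in one horn of $\tilde X$. Write $V=\{T=0\}$ and $V'=\{T'=0\}$. Away from the special points, choose Ehresmann connections for the maps $T$ and $T'$ near $V$ and $V'$. We require that they correspond under the maps $\psi$, agree near $\partial\Omega$, and preserve $Y$ if $n\ne4$. Transport along rays gives embeddings $\iota_x$ and $\iota'_x$ of compact parts of $V$ and $V'$, not containing special points, into $\{T=-x\}$ and $\{T'=-x\}$. They depend smoothly on small $x$.

Let $n\ne4$. On the slice over $x$ use $\iota'_x\Theta\iota_x^{-1}$, extended by $\psi$ near the special points and by the identity outside the horn. The resulting homeomorphism fixes $x$ and $y$. It moves $z$ by $x^{b'}$ times a function which is locally the restriction of a smooth function of $(x,Y,Z)$. By (L) with $\delta=|x|^{b'}$ it is Lipschitz, and the same holds for its inverse.

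Let $n=4$. Now $\Theta$ is only a homeomorphism, and we use Sullivan's theorem \cite{Su}, \cite[Section 4]{TV}: a homeomorphism between Lipschitz manifolds without boundary, of dimension $\ne4$, which is locally bilipschitz near a closed set, can be approximated by locally bilipschitz homeomorphisms that agree with it on that set. Apply it to the homeomorphism of $5$-manifolds
\[
\id\times\Theta\colon(\R/\Z)\times V_{\rm reg}\to(\R/\Z)\times V'_{\rm reg}.
\]
Lifting to $\R$, we obtain a locally bilipschitz homeomorphism
\[
(t,w)\mapsto\bigl(t+\lambda(t,w),\Theta_t(w)\bigr).
\]
Here $\lambda$ and $\Theta_t$ are periodic in $t$, and $\lambda=0$, $\Theta_t=\Theta$ outside a compact subset of $V_{\rm reg}\cap\operatorname{int}\Omega$. Define
\[
(x,\iota_x(w))\mapsto\bigl(x',\iota'_{x'}(\Theta_t(w))\bigr),\qquad t=\operatorname{Re}x^{1-b'},\qquad (x')^{1-b'}=x^{1-b'}+\lambda(t,w),
\]
where $x'$ is the root nearest to $x$. Extend this map by $\psi$ and by the identity as before. It has an inverse of the same form.

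Since $a'=b'$, the local coordinates $(x^{1-b'},Y,Z)$ on the horn multiply lengths by $|x|^{-b'}$, up to a bounded factor. In these coordinates the map has bounded displacement. It is uniformly Lipschitz on balls of a fixed radius, by periodicity and compactness. So (L) with $\delta=|x|^{b'}$ applies to its displacement, and to that of its inverse.
\end{proof}

\section{The embedded topology of the germs}\label{sec:top}

In this section homology has coefficients in $\Bbbk$. We use standard Picard--Lefschetz theory and the Sebastiani--Thom theorem \cite[Chapters 1 and 2]{AGV}. In particular, the variation of the Milnor monodromy of an isolated singularity is an isomorphism. Also, if a polynomial is obtained from a weighted homogeneous isolated singularity by adding terms of lower weight, then the middle homology of its generic fibre is the direct sum of the vanishing homologies of its critical points.

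The next lemma follows a standard argument on polynomial monodromy; compare \cite{DN}.

\begin{lemma}\label{curve}
Let $Q$ be the plane polynomial of a block $P$. Let $M$ be its generic fibre, $h$ its monodromy at infinity, and $V_0\subset H_1(M)$ the vanishing homology of the fibre $Q=0$. Then $V_0\cap\ker(h-\lambda)$ is zero for $\lambda\ne-1$, and is isomorphic to $\mathcal A(P)$ for $\lambda=-1$.
\end{lemma}

\begin{proof}
A distinguished system of paths to the critical values gives $H_1(M)=V_0\oplus\dots\oplus V_r$ and $h=h_r\cdots h_0$, where $h_i-1$ has image in $V_i$. We have
\[
hv-v=\sum_i(h_i-1)h_{i-1}\cdots h_0v.
\]
Hence $v\in V_0$ satisfies $hv=\lambda v$ if and only if $h_0v=\lambda v$ and $h_iv=v$ for $i>0$. The characteristic polynomial of the curve singularity $A_4$ is $t^4-t^3+t^2-t+1\equiv(t+1)^4\pmod5$. So only $\lambda=-1$ occurs. Since $h_0v=-v$ forces $v\in V_0$, the space in question is
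\[
\{v\in H_1(M): hv=-v,\ h_iv=v\text{ for }i>0\}.
\]
The order of $h$ divides $12$, so $h$ is diagonalizable. The intersection form $j\colon H_1(M)\to H^1(M)$ satisfies $h-1=\var\circ j$, so it is bijective on the $(-1)$-eigenspaces. Moreover, $h_iv=v$ if and only if $jv$ vanishes on $V_i$. Our space is therefore isomorphic to
\[
\{u\in H^1(M): h^*u=-u,\ u|_{V_i}=0\text{ for }i>0\}.
\]
This is the space of sections over $\C^*$ of $R^1Q_*\Bbbk$ twisted by the sign local system. That local system is acyclic on $\C^*$, and $Q_*\Bbbk=\Bbbk$. The Leray spectral sequence now identifies the space with $\mathcal A(P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
The germ $\hat X=\{F+t^6=0\}$ is the $6$-fold cyclic cover of $(\C^n,0)$ branched along the irreducible germ $X$. An ambient homeomorphism lifts to these covers. So the homology of the link $\hat L$ of $\hat X$ is an invariant of the embedded topological type of $X$.

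The function $x$ defines an open book on $\hat L$. Its page $\hat M$ is the Milnor fibre of $\hat f=y^D+q_m(z)+t^6$. Put $H=H_{n-1}(\hat M)$ and identify $H_{n-1}(\hat M,\partial\hat M)$ with $H^*$. The exact sequence of the open book gives
\begin{equation}\label{ob}
H_{n-1}(\hat L)=\operatorname{coker}(\var\colon H^*\to H).
\end{equation}

To compute this variation, treat $s$ as an independent variable. Also replace $x$ by a third variable $u$ in the formulas $y=x^a\eta$, $z=x^b\zeta$ and in the factor $x^{bm}$. We obtain a deformation of $\hat f$ whose fibres over a small torus $|u|=|x|=\epsilon_0$, $|s|=\epsilon_0^\ell$ are smooth. Indeed, the proof of smoothness in Lemma \ref{straight} uses only the modulus of $s$. The loop $(u,s,x)=(x,x^\ell,x)$ is homotopic to one turn of $u$, followed by $\ell$ turns of $s$ and one turn of $x$. Recall that
\[
\var(\varphi\varphi')=\var\varphi+\var\varphi'+\var\varphi\circ j\circ\var\varphi',
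\]
and that the last term vanishes when the supports are disjoint.

The turn of $u$ rotates the fibre by the circle action for which $\hat f$ has degree $bm$. Its monodromy is thus the $bm$-th power of the Milnor monodromy $\hat h$ of $\hat f$, and its variation is $(1+\hat h+\dots+\hat h^{bm-1})\var_{\hat f}$. Over $\C$ we have $\hat h^{bm}=1$, and every eigenvalue has order divisible by $D$, because $D\nmid6m$. So this variation is zero, already over $\Z$.

Outside small weighted balls around the points $(\eta,\zeta,t)=(i,0,0)$, the family $G+t^6=0$ is smooth and trivial at infinity for all small $(s,x)$, including $(0,0)$. The other two monodromies are therefore supported in these balls. In the $i$-th ball, the term $e_i$ of \eqref{core} can be scaled to zero without creating singular points or tangencies with the boundary, by the estimates of Step 1 and cases (a), (b) above. So there we may use the family
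\[
s^{cd}\bigl(P_i(Y_i,Z)+x\bigr)+t^6=0.
\]
Its fibre $\hat M_i$ is the Milnor fibre of $P_0+t^6$. Put $H_i=H_{n-1}(\hat M_i)$, and let $\hat h_0$ be the Milnor monodromy of $P_0+t^6$, acting on $H_i$.

The turns of $s$ act by the circle action again. They give a twist supported in a collar of $\partial\hat M_i$, with variation $(1+\hat h_0+\dots+\hat h_0^{cd\ell-1})\var_{P_0+t^6}$. We have $\hat h_0^{cd}=1$ and $5\nmid cd\ell$. So the first factor is a nonzero multiple of the projection onto $R_i=\ker(\hat h_0-1)$. By equivariance, the variation factors through an isomorphism $R_i^*\to R_i$.

The turn of $x$ gives the Milnor monodromies of the four singular points of $P_i+t^6=0$. Its variation factors through an isomorphism $W_i^*\to W_i$, where $W_i\subset H_i$ is their vanishing homology.

These two supports are disjoint. So the total variation on $\hat M_i$ is $J_iU_iJ_i^*$, where $U_i$ is an isomorphism and $J_i\colon R_i\oplus W_i\to H_i$ is the sum of the inclusions. Its rank $r(P_i)$ equals $\dim R_i+\dim W_i$ if $R_i\cap W_i=0$, and is smaller otherwise. The number $\dim R_i+\dim W_i$ is the same for $P$ and $P'$.

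Now $P_i+t^6$ is the sum of the plane polynomial of $P_i$ and a function $w$, made of $t^6$ and $n-3$ cubes. The monodromy of $w$ is diagonalizable on its vanishing homology $H(w)$, and $-1$ is an eigenvalue. By the Sebastiani--Thom theorem,
\[
R_i\cap W_i=\bigoplus_\lambda\bigl(V_0\cap\ker(h-\lambda)\bigr)\otimes H(w)_{1/\lambda}.
\]
By Lemma \ref{curve}, this vanishes if and only if $\mathcal A(P_i)=0$. Hence $r(P)<r(P')$.

Finally, $\bigoplus H_i\to H$ is injective, since the $\hat M_i$ are Milnor fibres of distinct critical points of $g+t^6$. So \eqref{ob} gives
\[
\dim H_{n-1}(\hat L)=\dim H-\sum_i r(P_i),
\]
which increases strictly with the number of blocks $P$.
\end{proof}

\section{Blocks from trigonal curves}

In this section $n\ne4$, so $N\ne2$. Let $\C^*$ act on pairs $\beta=(A,B)$ by $t\cdot\beta=(t^2A,t^3B)$. Put $\|\beta\|=(|A|^6+|B|^4)^{1/12}$ and $\Delta=\{4A^3+27B^2=0\}$. With the cutoff $\alpha$ of Section \ref{sec:outer} and a large constant $R$, define for $\beta\ne0$
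\[
T_\beta(Z)=p(Z)+\alpha\Bigl(\frac{|Z|}{R\|\beta\|}\Bigr)(AZ_1+B),\qquad M_\beta=\{T_\beta=0\}.
\]
Then $M_{t\cdot\beta}=tM_\beta$, and $M_\beta$ coincides with the cone $p=0$ near infinity. Over $\C^2\smallsetminus\Delta$ these sets form a smooth bundle, trivialized at infinity, whose fibre is the open Milnor fibre of $p$.

The braid group $B_3=\pi_1(\C^2\smallsetminus\Delta)$ thus maps to the group of compactly supported diffeomorphisms of $M_\beta$ modulo compactly supported isotopy. Let $\mathcal K$ be the kernel. The braid group also acts on the $5$-torsion of the elliptic curve $w^2=z^3+Az+B$, through a surjection onto $SL_2(\F_5)$.

\begin{lemma}\label{kernel}
The group $\mathcal K$ maps onto $SL_2(\F_5)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a standard generator of $B_3$, and $\mathcal N$ the normal closure of $\sigma^6$. The image of $\sigma^6$ is a nontrivial transvection, so $\mathcal N$ maps onto $SL_2(\F_5)$. This group is perfect, so the second derived subgroup $\mathcal N''$ maps onto it too. We show that $\mathcal N''\subset\mathcal K$.

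The element $\sigma$ acts as the Milnor monodromy of $Z_1^2+Z_2^3+\dots+Z_N^3$, extended by the identity. If $N=1$, this is a transposition. If $N=3$, the singularity is $D_4$. Its Milnor fibration has a simultaneous resolution after a base change of order $6$ \cite{Br}, so $\sigma^6\in\mathcal K$.

Let $N\ge4$. The local monodromy has order dividing $6$ on homology. Its eigenvalues are negatives of cube roots of unity, so none equals $1$. Hence $\sigma^6$ has zero integral variation, and so does every element of $\mathcal N$. The compact Milnor fibre is a parallelizable manifold of dimension $2(N-1)\ge6$, obtained from a ball by attaching handles of middle index. For such a manifold, Kauffman and Krylov \cite{KK} show that the pseudo-isotopy classes relative to the boundary with zero variation form an extension of an abelian group by a group of homotopy spheres. Pseudo-isotopy implies isotopy here \cite{Ce}. So the image of $\mathcal N$ is metabelian.
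\end{proof}

\begin{proof}[Proof of Proposition \ref{exist} for $n\ne4$]
\emph{Construction.} The modular elliptic surface of $\Gamma_1(5)$ has base $S_0=\mathbb P^1$, singular fibres $I_5,I_5,I_1,I_1$, and a section of order $5$ \cite{Be}. It has a Weierstrass equation $w^2=z^3+Az+B$, where $A$ and $B$ are sections of $L^2$ and $L^3$ without common zero, and $L=\mathcal O(2)$. Its branch curve is the trigonal curve with two points $A_4$ used in \cite{De}. Call $u\in S_0$ \emph{ordinary} if $AB(4A^3+27B^2)\ne0$ at $u$. The $j$-function is a covering map on the set of ordinary points. Let $\Lambda_u$ be the subgroup of order $5$ generated by the section.

Fix an ordinary point $u$ and a frame of $L_u$. By Lemma \ref{kernel} there is a loop $\gamma\in\mathcal K$, based at $(A(u),B(u))$, with $\gamma\Lambda_u\ne\Lambda_u$. We may assume that it avoids $AB=0$. Lifting through $j$ gives a path $\delta$ from $u$ to a point $u'$, and a frame of $L$ along $\delta$ in which $(A,B)$ describes $\gamma$. The function $j$ identifies small discs $U\ni u$ and $U'\ni u'$. This identification $\iota$ lifts uniquely to $(L,A,B)$, and it does not match $\Lambda_u$ with $\Lambda_{u'}$.

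Take a very short arc $I$ through $u$. Let $S$ be obtained from two copies of $S_0$ by slitting both along $I$ and gluing crosswise. Let $S'$ be obtained by slitting the first copy along $I$, the second along $\iota(I)$, and gluing crosswise by $\iota$. These are the untwisted and a twisted fibre sum. Both $S$ and $S'$ are Riemann spheres carrying data $(L,A,B)$. The discriminant has $24$ zeros counted with multiplicity, so $\deg L=4$.

In both spheres, take as $\infty$ the same zero of $A$ in the first copy. Choose coordinates and frames of $L$ on the complements of $\infty$. We can do so in such a way that the ratio of the two coordinates and the ratio of the two frames tend to $1$ at $\infty$, and $B$ is monic on $S$. We obtain polynomial maps $\beta,\beta'\colon\C\to\C^2\smallsetminus0$, each with $\deg A\le7$ and $B$ monic of degree $12$. They define blocks $P,P'$ of the form
\[
p(Z)+A(Y)Z_1+B(Y),
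\]
whose four points $A_4$ come from the fibres $I_5$.

\emph{The groups $\mathcal A$.} By van Kampen's theorem, the group of the complement of $z^3+A(Y)z+B(Y)=0$ is the quotient of a free group $F_3$ by the braid monodromy relations. The boundary word of $F_3$ is braid invariant and acts by $-1$ on $\Bbbk_-$. So each class in $H^1(F_3;\Bbbk_-)$ has a unique cocycle vanishing on that word. It follows that $\mathcal A$ is the space of monodromy invariants in $H^1(F_3;\Bbbk_-)=H^1(E;\Bbbk)$, where $E$ is the elliptic fibre.

The surface $S$ is a double cover of $S_0$, so the section of order $5$ pulls back, and $\mathcal A(P)\ne0$. Over $S'$, a nonzero invariant would give a locally constant family of subgroups of order $5$. In each copy of $S_0$ this family must be $\Lambda$, since the transvection at a fibre $I_1$ has only one invariant line. But the two families $\Lambda$ disagree across the slit. Hence $\mathcal A(P')=0$.

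\emph{A fibred diffeomorphism.} The sets $M_\beta$ form a family $\mathcal M\subset L^{\oplus N}$ over $S_0$. Choose an isotopy of $S_0$ which is fixed near the four zeros of the discriminant, moves $u$ along $\delta$, and ends with $\iota$ near $u$. Lift it to $L$, following the frame along $\delta$ and ending with $\iota$ near $u$. Then lift it to $\mathcal M$, compatibly with the lift to $L$ near infinity in the fibres. Both lifts can be taken to be the identity near the singular fibres.

Over $u$, the final map differs from $\iota$ by the monodromy of $\gamma$. Since $\gamma\in\mathcal K$, over a small disc about $u$ it differs from $\iota$ by a family in the identity component of the group of compactly supported diffeomorphisms. The disc is contractible, so we can correct the final map to equal $\iota$ over a smaller disc. We take the arc $I$ inside this disc.

Use the corrected map on the second copy of $S_0$, and the identity on the first. This gives a diffeomorphism $\phi$ of $\C$, a smooth function $t\colon\C\to\C^*$, and a smooth family of maps
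\[
\Theta_Y\colon M_{\beta(Y)}\to M_{\beta'(\phi(Y))}.
\]
The map $\Theta_Y$ is multiplication by $t(Y)$ for large $Z$, and for all $Z$ when $Y$ is near $\beta^{-1}(\Delta)\cup\{\infty\}$. Near this finite set, $\phi$ and $t$ are holomorphic and $\beta'\circ\phi=t\cdot\beta$. At infinity, $\phi(Y)=Y+O(1)$ and $t\to1$. Two adjustments are needed to meet Definition \ref{inter}.

\emph{Adjustment at the special points.} Near a special point over $Y_0$, the Morse lemma with a parameter gives
\[
P=v(Y)+\hat Z_1^2+Z_2^3+\dots+Z_N^3.
\]
There is a similar formula for $P'$, with $v'\circ\phi=t^3v$. For $0\le\tau\le1$, the function $t^{3(1-\tau)}v$ is a fixed power of a local coordinate depending smoothly on $\tau$. So there is an isotopy $\phi_\tau$ of $\phi$, supported near $Y_0$, with $v'\circ\phi_\tau=t^{3(1-\tau)}v$ near $Y_0$.

The families $M_{\beta'\circ\phi_\tau}$ are identified by a compactly supported isotopy preserving $Y$. Near the special point it multiplies $\hat Z_1$ by $t^{-3\tau/2}$ and the other $Z_j$ by $t^{-\tau}$, and elsewhere it is given by Ehresmann's theorem. Replace $\phi$ by $\phi_1$ and compose $\Theta$ with this isotopy. Now $\Theta$ extends near the special point to a $Y$-preserving map $\psi$ with $P'_\phi\circ\psi=P$.

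\emph{Adjustment at infinity.} Take $R_1$ large. Choose a function $t_1$, uniformly near $1$, equal to $1$ for $|Y|\le R_1$ and to $t$ for $|Y|\ge2R_1$. Put $\beta''=t_1^{-1}\cdot(\beta'\circ\phi)$. Cut off $\phi-\id$ on $R_1\le|Y|\le2R_1$ to obtain a compactly supported diffeomorphism $\bar\phi$. Set $T=T_{\beta(Y)}(Z)$ and $T'=T_{\beta''(Y)}(Z)$. These functions agree outside a compact set.

They are truncations of $P$ and $P'_{\bar\phi}$. Indeed, the cutoff $\alpha$ acts only where $|Z|$ is much larger than $1+|Y|^4$. Also, for $|Y|\ge R_1$, each of $\beta$, $\beta''$, $\beta'\circ\bar\phi$ has $A/Y^8$ near $0$ and $B/Y^{12}$ near $1$.

The map $t_1^{-1}\Theta$ sends $\{T=0\}$ to $\{T'=0\}$. It is the identity for $|Y|\ge2R_1$. For large $Z$ it is multiplication by $t/t_1=e^{\theta(Y)}$, where $\theta$ has compact support. Compose it with $Z\mapsto e^{-\chi(|Z|)\theta(Y)}Z$, where $\chi$ grows slowly from $0$ to $1$ far out, in the region where the fibres are the cone $p=0$. The result is the identity outside a compact set. So $P$ and $P'$ are interchangeable.
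\end{proof}

\section{Blocks from sextics}

In this section $n=4$. There are irreducible sextics $C,C'\subset\mathbb P^2$, each with singular set $4A_4$, such that
\[
\pi_1(\mathbb P^2\smallsetminus C)=\mathbb D_{10}\times\Z/3,\qquad \pi_1(\mathbb P^2\smallsetminus C')=\Z/6,
\]
where $\mathbb D_{10}$ is the dihedral group of order $10$. See \cite{De} and \cite[Sections 2.4 and 2.5]{AD}.

Take a line at infinity transverse to both curves, and affine equations $Q,Q'$. The groups of the affine complements are central extensions of the groups above. So the first is solvable and maps onto $\mathbb D_{10}$, and the second is $\Z$. Hence $H^1(\,\cdot\,;\Bbbk_-)$ is nonzero for $Q$ and zero for $Q'$. To obtain blocks we need a common leading form.

\begin{lemma}\label{lead}
After equisingular deformations, $Q$ and $Q'$ have the same leading form $p$, without repeated factor.
\end{lemma}

\begin{proof}
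We claim that the polynomials of degree $\le5$ map onto the sum of the four Tjurina algebras of $C$, and likewise for $C'$. Granting this, the equisingular stratum is smooth at $Q$, and the map taking the leading form is a submersion there. The leading forms of the equisingular deformations of $Q$ then form a dense constructible set. The same holds for $Q'$, and the lemma follows.

Suppose the claim fails. Then $H^1(C,\mathcal J(5))\ne0$, where $\mathcal J\subset\mathcal O_C$ is the Jacobian ideal. The dualizing sheaf is $\omega_C=\mathcal O_C(3)$, and $\mathcal J\omega_C$ is the image of $\Omega^1_C$. So duality gives a nonzero map $\Omega^1_C\to\mathcal O_C(1)$. This is a derivation $v$ of the affine curve, with at most simple poles at the six points at infinity. Lift it to a polynomial vector field $(v_1,v_2)$, so that $v(Q)=wQ$ for a polynomial $w$. We reach a contradiction by a residue count of Camacho--Sad type.

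At a singular point choose coordinates with $Q=u_2^2-u_1^5$, and parametrize the curve by $(t^2,t^5)$. The field $v-\frac w{10}(2u_1\partial_{u_1}+5u_2\partial_{u_2})$ annihilates $Q$, so it is a multiple of the Hamiltonian field. On the curve, therefore,
\[
v=\bigl(w(0)t/10+O(t^2)\bigr)\partial_t.
\]
The normalization has genus $2$, so $v$ has two more poles than zeros. It thus has simple zeros at the four singular points, no other zero, and six simple poles.

It follows that $v_1,v_2$ can be chosen of degree at most $3$. On $C$, the function $Z_1v_2-Z_2v_1$ has poles of order at most $3$. Its quartic part vanishes at the six points at infinity, so it is zero. Hence the cubic part of $v$ is $w_2\,(Z_1\partial_{Z_1}+Z_2\partial_{Z_2})$ for a quadratic form $w_2$, and $w=6w_2+\text{lower terms}$.

The meromorphic $1$-form $w/v$ on the normalization has residue $10$ at each singular point, residue $-6$ at each point at infinity, and no other pole. Since $40\ne36$, this is impossible.
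\end{proof}

We will use the following case of Boyer's theorem \cite[Theorem 0.7 and Proposition 0.8]{Bo}. Let $W,W'$ be compact, smooth, simply connected $4$-manifolds with connected boundary. Let $f\colon\partial W\to\partial W'$ be an orientation preserving homeomorphism such that $W\cup_f-W'$ is spin. Suppose that an isometry $H_2(W)\to H_2(W')$ induces $f_*$ on the kernel $H_2(\partial W)$ and on the cokernel $H_1(\partial W)$ of the integral intersection form. Then $f$ extends to a homeomorphism $W\to W'$.

\begin{proof}[Proof of Proposition \ref{exist} for $n=4$]
Put $P=Q+Y^3$ and $P'=Q'+Y^3$, with $Q,Q'$ as in Lemma \ref{lead}. It remains to show that these blocks are interchangeable.

Take $T=P_0+\omega(P-P_0)$ and $T'=P_0+\omega(P'-P_0)$, with a widely dilated bump function $\omega$. Let $\Omega$ be a weighted ball containing the support of $\omega$ in its interior, and put $\Sigma=\{P_0=0\}\cap\partial\Omega$. This is a circle bundle of Euler number $-3$ over a curve of genus $4$, so $H_1(\Sigma)=\Z^8\oplus\Z/3$.

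The surfaces $\{T=0\}\cap\Omega$ and $\{T'=0\}\cap\Omega$ each have four points $E_8$. Match these by local biholomorphisms $\psi$ with $T'\circ\psi=T$, and remove corresponding small balls. Remove also tubular neighbourhoods of four disjoint arcs joining the new boundary components to $\Sigma$, with corresponding end points. Call the resulting manifolds $W$ and $W'$. The identity of $\Sigma$ and the maps $\psi$ extend over the tubes, and they give a map $f\colon\partial W\to\partial W'$. Each boundary is the connected sum of $\Sigma$ and four Poincar\'e spheres. It suffices to extend $f$ to a homeomorphism, so we check Boyer's hypotheses.

The smoothings $M$ and $M'$ of the two surfaces are diffeomorphic, relative to $\Sigma$, to the Milnor fibre of $P_0$. This holds because the deformations of $P_0$ by terms of lower weight with smooth zero set form a connected family. Since Poincar\'e spheres are homology spheres, we get $H_1(W)=0$ and an orthogonal splitting
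\[
H_2(M)=H_2(W)\oplus E_8^{\oplus4},
\]
with $E_8$ negative definite. The same holds for $W'$.

By Lemma \ref{cut}, $\pi_1(W)$ is the fundamental group of the smooth part of $P=0$. This smooth part contains the Zariski open set $Y\ne0$, which is a triple cover of $\C^2\smallsetminus\{Q=0\}$. So $\pi_1(W)$ is solvable. It is also perfect, hence trivial. Likewise $\pi_1(W')=1$.

The unique spin structures of $M$ and $M'$ agree on $\Sigma$. Spin structures on $\partial W$ correspond bijectively to those on $\Sigma$. So $W\cup_f-W'$ is spin.

By Brieskorn's signature formula, the Milnor lattice of $Y^3+Z_1^6+Z_2^6$, and hence that of $P_0$, has $(\mu_+,\mu_0,\mu_-)=(6,8,36)$. Let $\mathcal R=H_2(\Sigma)$ be its radical. Then $\Gamma=H_2(W)/\mathcal R$ and $\Gamma'=H_2(W')/\mathcal R$ are even lattices of signature $(6,4)$. They have the same discriminant form, on the torsion subgroup $\Z/3$ of $H_1(\Sigma)$. An even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $2$ is determined by its signature and discriminant form \cite[Corollary 1.13.3]{Ni}. So there is an isometry $\Gamma\to\Gamma'$. Changing its sign if necessary, we may assume that it induces the identity on $\Z/3$.

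Lift it to an isometry $H_2(W)\to H_2(W')$ which is the identity on $\mathcal R$. The induced automorphism of the cokernel $H_1(\Sigma)$ is the identity on both ends of
\[
0\to\Gamma^*/\Gamma\to H_1(\Sigma)\to\mathcal R^*\to0.
\]
So it differs from the identity by an element of $\operatorname{Hom}(\mathcal R^*,\Gamma^*/\Gamma)$. We may change the lift by any element of $\operatorname{Hom}(\Gamma,\mathcal R)=\operatorname{Hom}(\mathcal R^*,\Gamma^*)$. Since $\mathcal R^*$ is free, a suitable change removes this difference.

Boyer's theorem now extends $f$ to a homeomorphism $W\to W'$. Together with the maps on the tubes, the maps $\psi$, and the identity outside $\Omega$, it gives the required $\Theta$.
\end{proof}

\end{document}
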